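\documentclass[10pt]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\Nrm}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Cyclic additive perfect codes and cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Yuan proved that a cyclic $\F_q$-linear perfect code of length
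$\frac{q^{km}-1}{q^k-1}$ over $\F_q^k$ exists exactly when
$\gcd(m,q-1)=1$, provided that $k$ is prime or $m$ is large in terms of
$q$ and $k$. They asked whether the proviso can be removed. We show that
it cannot. For every prime power $q\ge2^{31}$, such a code of length
$q^8+q^4+1$ over $\F_q^4$ exists if and only if $q$ is a power of $3$.
The criterion therefore fails at $(k,m)=(4,3)$ for every such
$q\equiv2\pmod3$, and neither $k$ nor $m$ can be lowered. The proof uses
the monodromy of the $27$ lines on a cubic surface. We also show that the
criterion holds for arbitrary $k$ when $q\ge m^2/4$ and every prime
divisor of $\gcd(m,q^k-1)$ is congruent to $1$ modulo $2k$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Which Hamming parameters over a vector alphabet belong to a cyclic perfect
code? Let $q$ be a prime power, let $k,m\ge2$, and put
\[
 n=N_{q,k,m}=\frac{q^{km}-1}{q^k-1}.
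\]
An $\F_q$-linear code in $(\F_q^k)^n$ is \emph{perfect} if each word is
within one symbol of exactly one codeword. It is \emph{cyclic} if it is
invariant under the cyclic shift of the $n$ symbols.

The problem comes from cyclically covering subspaces. Cameron, Ellis and
Raynaud~\cite{CER} studied the largest codimension $h_q(n)$ of a subspace
whose shifts cover $\F_q^n$, and proved $h_q(N_{q,k,m})=k(m-1)$ when
$\gcd(m,q^k-1)=1$. Li and Yuan~\cite[Theorem~3.4]{LY} connected this value
with cyclic perfect codes. They showed that
\begin{equation}\label{eq:criterion}
 \gcd(m,q-1)=1
\end{equation}
is always necessary for such a code to exist. They proved it sufficient
when $k$ is prime or $m\ge2S_{q,k}+2$, where $S_{q,k}$ counts the monic
irreducible polynomials over $\F_q$ of degree less than $k$. They also
obtained sufficiency when $m=2$, and when $\gcd(m,q^{k/p}-1)=1$ for some
prime $p\mid k$~\cite[Corollaries~3.7 and~3.8]{LY}.

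A related line of work concerns spreads with a transitive cyclic group,
which give flag-transitive linear spaces. Kantor~\cite{Kantor}, Pauley and
Bamberg~\cite{PB}, and Feng and Lu~\cite{FL} constructed families of them.
Jameson and Sheekey~\cite{JS} classified the case $k=2$, $m=3$ in
characteristic greater than three.

These results left the following question open~\cite[Question~1]{LY}:
\begin{quote}
\emph{Is \eqref{eq:criterion} sufficient for all $q$, $k$ and $m$?}
\end{quote}

Theorem~\ref{thm:main} answers it negatively. For $q\ge2^{31}$ it gives
\[
 \text{a cyclic $\F_q$-linear perfect code of length $N_{q,4,3}$ over
 $\F_q^4$ exists}
 \quad\Longleftrightarrow\quad 3\mid q.
\]
Every prime power $q\equiv2\pmod3$ in this range, odd or even, satisfies
\eqref{eq:criterion} and admits no code. By the results of~\cite{LY}
above, there is no counterexample with $k<4$ or $m<3$.

The code would give a four-dimensional space of cubic forms, each nonzero
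member of which defines a surface with exactly $q^2+q+1$ points. As in the
theory of exceptional covers~\cite{GTZ}, for large $q$ this becomes a
condition on a coset of a monodromy group. Over the algebraic closure, four
of the surfaces are unions of three planes. We compare the monodromy near
them, using the degeneration of the $27$ lines studied by
B.~Segre~\cite{Segre}.

In the positive direction, Theorem~\ref{thm:isogeny} proves the criterion
for arbitrary $k$ when $q\ge m^2/4$ and all prime divisors of
$\gcd(m,q^k-1)$ are $1$ modulo $2k$. It replaces the power map in the
construction of~\cite[Lemma~3.5]{LY} by a map induced by an isogeny of
elliptic curves.

Section~\ref{sec:structure} passes from codes to cubic surfaces.
Section~\ref{sec:nonexistence} proves the nonexistence theorem, and
Section~\ref{sec:existence} gives the new construction.
Section~\ref{sec:conclusion} records what remains open.

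\section{Norm sections and cubic surfaces}\label{sec:structure}

Put $K=\F_{q^k}$, $E=\F_{q^{km}}$ and $\Nrm=\Nrm_{E/K}$. A \emph{norm
section} is an $\F_q$-subspace $A\le E$ that $\Nrm$ maps bijectively onto
$K$. For all $k,m\ge2$, a norm section gives a cyclic $\F_q$-linear perfect
code of length $N_{q,k,m}$ over $\F_q^k$, and it gives
$h_q(N_{q,k,m})=k(m-1)$~\cite[proof of Theorem~3.4]{LY}. We need the
converse in one case.

\begin{proposition}\label{prop:section}
Let $(k,m)=(4,3)$. If there is a cyclic $\F_q$-linear perfect code of
length $n=q^8+q^4+1$ over $\F_q^4$, then there is a norm section.
\end{proposition}

\begin{proof}
The quotient of $(\F_q^4)^n$ by the code has $1+n(q^4-1)=q^{12}$ elements.
Let $T$ be the operator induced on it by the shift, and let $A$ be the
image of the words supported in position $0$. Since the code is perfect,
the $n$ subspaces $T^iA$ have dimension $4$ and partition the nonzero
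vectors. In particular, $T$ has order $n$.

Let $r$ be a prime divisor of $q^4-q^2+1$. Then $r\mid n$ and $r>3$, so $q$
has order $12$ modulo $r$. Hence $T^{n/r}$, and therefore $T$, acts
irreducibly. We may identify the quotient with $E$ so that $T$ is
multiplication by an element of order $n$. This element generates the
kernel of the norm, and $A\setminus\{0\}$ meets each coset of that kernel
once.
\end{proof}

For the rest of this section, assume that
\begin{equation}\label{eq:standing}
 (k,m)=(4,3),\qquad q\equiv2\pmod3,\qquad q\ge2^{31},\qquad
 A\text{ is a norm section}.
\end{equation}
Let $\Fb$ be an algebraic closure of $\F_q$, and let $\zeta\in\Fb$ be a
primitive cube root of unity. Let $V$ be the space of linear forms on
$A\otimes\Fb$, and let $\sigma$ be the $q$th power map on coefficients. For
$e\in\Z/12$, let $L_e\in V$ extend the map $a\mapsto a^{q^e}$. These forms
span $V$, and $\sigma L_e=L_{e+1}$. For $i\in\Z/4$, put
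\[
 B_i=\{i,i+4,i+8\},\qquad F_i=\prod_{e\in B_i}L_e,\qquad
 V_i=\langle L_e:e\in B_i\rangle.
\]
We call the $B_i$ \emph{classes}. A \emph{base point} is a common zero of
the four $F_i$ in $\PP^3$. For $\xi\in K$ and $a\in A$,
\[
 \Tr_{K/\F_q}(\xi\Nrm(a))=\sum_i\xi^{q^i}F_i(a).
\]
Accordingly, take indeterminates $\xi_i$ with $\sigma\xi_i=\xi_{i+1}$, and
consider the cubic surface
\[
 X:\ \sum_i\xi_iF_i=0
 \qquad\text{over }\LL=\Fb(\xi_1/\xi_0,\xi_2/\xi_0,\xi_3/\xi_0).
\]

We use the following standard facts about a smooth cubic surface;
see~\cite[Chapter~IV]{Manin} and~\cite[Chapter~9]{Dolgachev}. It has $27$
lines. Each meets ten others, and two meeting lines have exactly one common
neighbour. Automorphisms act faithfully on the lines. In a smooth family,
specialization is a bijection on lines that preserves incidence. The
orthogonal complement of the canonical class in the Picard group, with the
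sign of the form reversed, is the root lattice $E_6$. Let $\cH$ be its real
span. The projections $[\ell]$ of the lines span $\cH$, and
$\langle[\ell],[\ell']\rangle$ is $4/3$, $-2/3$ or $1/3$ according as
$\ell,\ell'$ are equal, meet or are skew. Over $\F_Q$ the surface has
$Q^2+Q+1+Qt$ points, where $t$ is the trace of Frobenius on $\cH$.

A \emph{root plane} is the span of a root subsystem of type $A_2$. Exactly
two root planes $P',P''$ are orthogonal to a given root plane $P$, and
$\cH$ is the orthogonal sum of the three. A \emph{rotation of $P$} will
mean an isometry of $\cH$ of order $3$ that fixes $P^\perp$ pointwise. A
\emph{grid} is a set of nine lines $\ell_{ab}$, $a,b\in\Z/3$, two of which
meet exactly when they share a row or a column. The orthogonal complement
of a grid is a root plane $P$. The differences of the three classes
$[\ell_{a,\pi(a)}]$ span $P'$ for even permutations $\pi$ and $P''$ for odd
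ones. Thus transposing two columns of the grid interchanges $P'$ and $P''$.

Suppose that $X$ is smooth. The automorphisms of $\overline\LL/\LL$ permute
its lines and induce a finite group $\Gamma$ of isometries of $\cH$. The
extensions of $\sigma$ to $\overline\LL$ induce a coset $\Sigma$ of
$\Gamma$, whose elements normalize $\Gamma$.

\begin{theorem}\label{thm:trace}
Assume \eqref{eq:standing}. If $X$ is smooth, then $\tr h=0$ for every
$h\in\Sigma$.
\end{theorem}

We first record some independence properties of the forms $L_e$.

\begin{lemma}\label{lem:forms}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $V_0+V_2=V$. The four spaces $V_i$ are distinct, and their common
dimension is $2$ or $3$.
\item If $\gcd(u,12)=1$, then $L_e,L_{e+u},L_{e+2u},L_{e+3u}$ are
independent.
\item Three forms $L_e$ from different classes are independent. In
particular, there are finitely many base points.
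\end{enumerate}
\end{lemma}

\begin{proof}
For $d\mid12$, extension of scalars from $\F_{q^d}$ to $\Fb$ shows that the
rank of $\{L_e:d\mid e\}$ is the dimension of the $\F_{q^d}$-span of $A$.

(i) If $V_0+V_2\ne V$, then the $\F_{q^2}$-span of $A$ has dimension less
than $4$, so $A\cap\zeta A\ne0$. This is impossible, since
$\Nrm(\zeta a)=\Nrm(a)$. Hence $\dim V_0\in\{2,3\}$ and $V_0\ne V_2$.
Applying $\sigma$ shows that $V_0\ne V_1$ as well.

(ii) The spaces $\langle L_e,\ldots,L_{e+ju}\rangle$ increase strictly with
$j$ until one is stable under $\sigma^u$, and that one is $V$.

(iii) Up to translation and sign, the index sets are $\{0,1,2\}$,
$\{0,1,3\}$, their multiples by $5$, and $\{0,6,c\}$ with $c$ odd. Part
(ii) covers the first four. The space $S=\langle L_0,L_6\rangle$ is stable
under $\sigma^6$, and it has dimension $2$ because $V_0\ne V_2$. Suppose
$L_c\in S$. Then $S$ is stable under $\sigma^c$, hence under $\sigma^3$.
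So the $\F_{q^3}$-span of $A$ has dimension $2$. It contains $q^3+1$
one-dimensional $\F_{q^3}$-subspaces, whereas $A$ contains $q^3+q^2+q+1$
one-dimensional $\F_q$-subspaces. Thus $a,\lambda a\in A$ for some $a\ne0$
and $\lambda\in\F_{q^3}\setminus\F_q$. Now $\Nrm(\lambda)\in\F_q$, so
$\Nrm(\lambda)=\mu^3$ with $\mu\in\F_q$. Then
$\Nrm(\lambda a)=\Nrm(\mu a)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
In bases of $A$ and $K$, the norm is a map $F:\mathbb A^4\to\mathbb A^4$
given by cubic forms over $\F_q$. It is dominant, since otherwise its image
would lie in a hypersurface of degree at most $27$ and could not contain
$\F_q^4$. Its fibres have dimension at most $1$. For the zero fibre, this
is Lemma~\ref{lem:forms}(iii). Any other fibre of larger dimension would
give a surface in $\PP^3$ on which all $F_i$ are constant multiples of one
of them, and hence a curve of base points. It follows that
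\[
 Z=\{(x,x'):F(x)=F(x')\}\subset\mathbb A^8
\]
has dimension $4$. The diagonal is a component, and the degrees of the
components sum to at most $81$.

Cafure and Matera~\cite[Theorem~7.1]{CM} proved that an absolutely
irreducible affine variety over $\F_q$, of dimension $r>0$ and degree $d$,
has at least
\[
 q^r-(d-1)(d-2)q^{r-1/2}-5d^{13/3}q^{r-1}
\]
rational points when $q>2(r+1)d^2$. For $r=4$, $d\le80$ and $q\ge2^{31}$,
this exceeds $0.4q^4$. A component other than the diagonal has at most
$80q^3$ rational points on the diagonal. Since $F$ is injective on
$\F_q^4$, no other four-dimensional component of $Z$ is fixed by $\sigma$.

Let $Q=q^j$, where $j$ tends to infinity through odd integers for which
$\sigma^j$ acts like $\sigma$ on the components of $Z$ and also induces the
coset $\Sigma$. Then $|Z(\F_Q)|=Q^4+O(Q^3)$. If $\nu(y)$ counts the
preimages of $y$ in $\F_Q^4$, this says that
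$\sum_y(\nu(y)-1)^2=O(Q^3)$. Fix a nontrivial additive character $\chi$ of
$\F_Q$, and put $S(\xi)=\sum_x\chi(\xi\cdot F(x))$ for $\xi\in\F_Q^4$.
Parseval's identity gives
\[
 \sum_{\xi\ne0}|S(\xi)|^2=O(Q^7).
\]
Every element of $\F_Q$ is a cube, so $S(\lambda\xi)=S(\xi)$ for
$\lambda\ne0$. If the surface $\xi\cdot F=0$ is smooth with Frobenius trace
$t(\xi)$, summing over $\lambda$ gives $S(\xi)=Q^2t(\xi)$. Hence
$\sum t(\xi)^2=O(Q^3)$. By the Chebotarev density theorem, an element of
$\Sigma$ with nonzero trace would give $t(\xi)\ne0$ for a positive
proportion of the $Q^4$ vectors $\xi$. So there is no such element.
\end{proof}

Put $\omega=e^{2\pi i/3}$, and give $\cH\otimes\mathbb C$ its Hermitian
product. If $c\in\Gamma$ is a rotation of a root plane, its
$\omega$-eigenspace is spanned by one vector $v$. Let $M(c)$ be the span of
$\Gamma v$. It depends only on the conjugacy class of $c$ in $\Gamma$, and
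$M(c^{-1})=\overline{M(c)}$.

\begin{corollary}\label{cor:dichotomy}
Suppose that $X$ is smooth and that $c\in\Gamma$ is a rotation of a root
plane $P$. Put $M=M(c)$. Then $hM\perp M$ for all $h\in\Sigma$, and one of
the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Gamma$ stabilizes each of $P,P',P''$;
\item $hM=\overline M$ for all $h\in\Sigma$.
\end{enumerate}
\end{corollary}

\begin{proof}
The orthogonal projection onto $\mathbb Cv$ is
$(1+\omega^2c+\omega c^2)/3$. Since $h,hc,hc^2$ have trace zero, we get
$\langle hv,v\rangle=0$ for all $h\in\Sigma$. Thus $hM\perp M$. The space
$hM$ is $\Gamma$-stable and independent of $h$.

If $hM$ is not orthogonal to $\overline M$, then it is not orthogonal to
$\bar v$. Being stable under $c$, it contains $\bar v$, and (b) follows.
Otherwise $hU\perp U$, where $U=M+\overline M$ is the span of $\Gamma P$.
Then $hU$ has dimension at most $3$ and is spanned by root planes
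orthogonal to $P$. So $hU$ is spanned by $P'$ or by $P''$, and $U$ is
spanned by $P$. This gives (a).
\end{proof}

\section{Nonexistence in alphabet dimension four}\label{sec:nonexistence}

\begin{theorem}\label{thm:main}
Let $q\ge2^{31}$ be a prime power. A cyclic $\F_q$-linear perfect code of
length $q^8+q^4+1$ over $\F_q^4$ exists if and only if $3\mid q$.
\end{theorem}

If $3\mid q$, then $K$ itself is a norm section. If $q\equiv1\pmod3$, then
the necessary condition \eqref{eq:criterion} fails. By
Proposition~\ref{prop:section}, it remains to show that \eqref{eq:standing}
is contradictory. We assume it throughout this section, and treat the two
values of $\dim V_0$ separately.

We first fix the specializations of $X$ that we shall use. For
$\{i,j,l,l'\}=\Z/4$, write the equation of $X$ as
\[
 F_i+\epsilon G=0,\qquad G=F_j+\eta F_l+\eta'F_{l'},
\]
so that $\LL=\Fb(\epsilon,\eta,\eta')$. Let $R_{ij}$ be the integral
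closure of $\Fb[\epsilon,\eta,\eta']$ in $\overline\LL$, localized at a
maximal ideal over the origin. It is a normal henselian ring. By going
down, it has a prime over $(\epsilon)$ and a prime over $(\eta,\eta')$. We
choose one of each and call them the \emph{vertex prime} and the \emph{edge
prime}. Reduction modulo the maximal ideal factors through both.

The local ring of $(\epsilon)$ in $\LL$ depends only on $i$, and that of
$(\eta,\eta')$ depends only on $\{i,j\}$. Primes over a given prime are
conjugate, and a decomposition group induces every automorphism of the
residue field extension. In particular, we may and do choose $R_{ij}$ and
$R_{ji}$ with the same localization at their edge primes. The \emph{edge
fibre} is the generic member of the pencil spanned by $F_i$ and $F_j$.

We shall use the following fact twice.
\begin{enumerate}[label=$(*)$]
\item If three independent binary cubic forms over $\Fb$ have no common
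zero, then their generic linear combination has Galois group $S_3$.
\end{enumerate}
Indeed, the forms map $\PP^1$ birationally onto a plane cubic. Two general
points of this cubic determine a line, so the variety of lines with an
ordered pair of distinct intersection points has a single dominant
component. The Galois group is therefore doubly transitive.

\begin{proof}[Proof of Theorem~\ref{thm:main} when $\dim V_0=2$]
Each $F_i$ is a squarefree form in two variables. Suppose that
$V=V_i\oplus V_j$, and take bases $x,y$ of $V_i$ and $u,w$ of $V_j$.
Rescaling $x,y$ by $\epsilon^{1/3}$ gives the model
\[
 F_i(x,y)+G(\epsilon^{1/3}x,\epsilon^{1/3}y,u,w)=0
\]
of $X$ over $R_{ij}$. Its closed fibre $F_i(x,y)+F_j(u,w)=0$ is smooth. By
Lemma~\ref{lem:forms}(i) we may take $j=i+2$, so $X$ is smooth. Modulo the
vertex prime, the model is
\begin{equation}\label{eq:vertex-two}
 F_i(x,y)+G(0,0,u,w)=0.
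\end{equation}
The map $(x,y,u,w)\mapsto(\zeta x,\zeta y,u,w)$ acts compatibly on this
fibre, on the edge fibre and on the closed fibre. It therefore defines one
permutation $c_i(\zeta)$ of the lines of $X$. This permutation lies in
$\Gamma$, because it is induced by an inertia element at the vertex prime
that multiplies $\epsilon^{1/3}$ by $\zeta$. The description through
\eqref{eq:vertex-two} shows that its conjugacy class depends only on $i$
and $\zeta$.

Write $\sim$ for conjugacy in $\Gamma$. For $h\in\Sigma$,
\begin{equation}\label{eq:conjugacy}
 hc_i(\zeta)h^{-1}\sim c_{i+1}(\zeta^{-1}),\qquad
 c_j(\zeta^{-1})\sim c_i(\zeta)\quad\text{if }V=V_i\oplus V_j.
\end{equation}
The first relation holds because $\zeta^q=\zeta^{-1}$. The second holds
because multiplying $x,y$ by $\zeta$ and multiplying $u,w$ by $\zeta^{-1}$
give the same automorphism of the edge fibre.

On \eqref{eq:vertex-two}, join the roots of $F_i$ on $u=w=0$ to the roots
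of $G$ on $x=y=0$. The nine lines form a grid, and $c_i(\zeta)$ fixes each
of them. Thus $c_0(\zeta)$ is a rotation of the root plane $P$ orthogonal
to this grid. Put $M=M(c_0(\zeta))$. If $V_0\cap V_1=0$, then
\eqref{eq:conjugacy} gives $hM=M$, contrary to
Corollary~\ref{cor:dichotomy}. Hence $\dim(V_0\cap V_1)=1$. Also
\eqref{eq:conjugacy} gives $h^2M=M(c_2(\zeta))=\overline M$. Alternative
(b) would give $h^2M=M$, and then $hM=\overline M=M$. So (a) holds.

Let $x_i$ span $V_{i-1}\cap V_i$. Since $V_0\cap V_2=0$, consecutive $x_i$
are not proportional. Thus $V_i=\langle x_i,x_{i+1}\rangle$, and the $x_i$
form a basis of $V$. The map $\sigma^4$ fixes each $x_i$ up to a scalar and
permutes the factors of $F_i$ cyclically. So neither $x_i$ nor $x_{i+1}$
divides $F_i$. On the line $x_0=x_1=0$, the forms $F_1$ and $F_3$ are
therefore nonzero multiples of $x_2^3$ and $x_3^3$.

If $F_2\notin\langle x_2^3,x_3^3\rangle$, then by $(*)$ some element of
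$\Gamma$ transposes two columns of the grid. It interchanges $P'$ and
$P''$, contrary to (a). Hence $F_i\in\langle x_i^3,x_{i+1}^3\rangle$ for
every $i$. The linear map $x_i\mapsto\zeta^{(-1)^i}x_i$ then preserves all
$F_i$ and commutes with $\sigma$. It is a nonidentity map $A\to A$
preserving the norm, a contradiction.
\end{proof}

From now on, $\dim V_0=3$. Let $H_e$ be the plane $L_e=0$, and let $O_i$ be
the common point of the three planes of $B_i$. For $e\in B_i$, call the
line $W_e=H_{e+4}\cap H_{e+8}$ an \emph{axis} of $B_i$. The spaces $V_i$
are distinct and stable under $\sigma^4$, so
\begin{equation}\label{eq:apex}
 O_i\notin H_e\qquad(e\notin B_i).
\end{equation}
Thus, for $j\ne i$, the form $F_j$ is nonzero at $O_i$ and has no triple
root on an axis of $B_i$. By \eqref{eq:apex} and
Lemma~\ref{lem:forms}(iii), any three of the twelve forms $L_e$ are
independent.

We need four lemmas. The first controls the base points, and the second
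describes the lines near a vertex. The last two compare neighbouring
vertices.

\begin{lemma}\label{lem:base}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item No base point lies on both an axis of $B_0$ and an axis of $B_1$.
\item Each axis contains at most one base point.
\item The generic linear combination of $F_1,F_2,F_3$ has three distinct
roots on each axis of $B_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a point $z$, put $I(z)=\{e:z\in H_e\}$, so that $I(\sigma z)=I(z)+1$.
Each of the $220$ triples in $\Z/12$ lies in $I(z)$ for only one point $z$.
Suppose that $I=I(z)$ has at least five elements. By \eqref{eq:apex}, $I$
contains no class, so its stabilizer in $\Z/12$ has order dividing
$\gcd(|I|,4)$. If $|I|\ge8$, then $I$ and $I+1$ share a triple and are
equal, which is impossible. Counting the triples in the translates of $I$
leaves two possibilities: $|I|=5$, or $|I|=6$ and $I=I+6$. In both, the
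translates contain $120$ triples. So all sets $I(z)$ with at least five
elements are translates of one another.

(i) Such a point would have $|I|=6$, with two elements in $B_0$ and one in
$B_2$. This contradicts $I=I+6$.

(ii) Let $z,z'$ be base points on $W_0$. Then $I(z')=I(z)+j$ for some $j$.
The only pairs of $I(z)$ inside one class are $\{4,8\}$ and, when
$I(z)=I(z)+6$, its translate by $6$. Hence $j$ stabilizes $I(z)$, and
$z=z'$.

(iii) Suppose that the generic combination has a repeated root on $W_0$.
By (i), this root is not constant. The moving part of the linear system on
$W_0$ is therefore inseparable. So the characteristic is $2$, there is one
base point $z\in W_0$, and each $F_j|_{W_0}$ is a square times the linear
form vanishing at $z$. For $j=1,2,3$, it follows that $W_0$ meets a unique
axis $W_{u_j}$ with $u_j\in B_j$, and that $z\in H_{u_j}$. Applying
$\sigma^{-u_j}$ gives $u_3=-u_1$ and $u_2=6$. Thus $I(z)$ contains
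$4,6,8,\pm u_1$. Lemma~\ref{lem:forms}(ii) excludes the progressions
$1,6,11,4$ and $4,5,6,7$, so $u_1=9$.

The axes $W_0,W_3,W_6,W_9$ now meet pairwise. They are not concurrent, by
(i), so they lie in a plane. This plane contains the distinct points $z$
and $\sigma^3z$ of the line $H_6\cap H_9$. That line therefore meets $W_6$,
necessarily at $O_2$. Then $O_2\in H_9$, contrary to \eqref{eq:apex}.
\end{proof}

We now renumber the forms, planes and axes of $B_0$ as $x_a,H_a,W_a$, and
those of $B_1$ as $y_b,H'_b,W'_b$. Here $a,b\in\Z/3$, and $\sigma^4$ adds
$1$ to both indices. Let $\Omega_a$ be the set of roots of
$G=F_1+\eta F_2+\eta'F_3$ on $W_a$, over the residue field of the vertex
prime of $R_{01}$. Let $\Gamma_0$ be the Galois group of these nine points
over $\Fb(\eta,\eta')$. The next lemma is Segre's degeneration~\cite{Segre},
with a proof valid in our characteristic.

\begin{lemma}\label{lem:vertex}
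The surface $X$ is smooth, and its lines are defined over $R_{01}$. Modulo
the vertex prime, they reduce bijectively to the $27$ lines $pp'$ with
$p\in\Omega_a$ and $p'\in\Omega_{a+1}$. The line over $pp'$ has class
$w_p-w_{p'}$, for vectors $w_p\in\cH$ satisfying
\[
 \langle w_p,w_{p'}\rangle=
 \begin{cases}
 2/3,&p=p',\\
 -1/3,&p\ne p'\text{ on the same axis},\\
 0,&\text{otherwise}.
 \end{cases}
\]
The group $\Gamma_0$, acting by permutations of the $w_p$, is a subgroup of
$\Gamma$.
\end{lemma}

\begin{proof}
Take coordinates $x_0,x_1,x_2,z$. A singular point of
$x_0x_1x_2+\epsilon G=0$ satisfies
\[
 \partial_zG=0,\qquad x_{a+1}x_{a+2}=-\epsilon\,\partial_{x_a}G,\qquad
 G=x_a\partial_{x_a}G.
\]
Its limit at $\epsilon=0$ would be a repeated root of $G$ on an axis. So
$X$ is smooth, by Lemma~\ref{lem:base}(iii).

The line $x_0=\alpha x_1+\beta x_2$, $z=\lambda x_1+\mu x_2$ lies on $X$
when four polynomial equations of the following shape hold:
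\[
 \alpha+\epsilon(\cdots)=0,\qquad\beta+\epsilon(\cdots)=0,\qquad
 G(\alpha,1,0,\lambda)=0,\qquad G(\beta,0,1,\mu)=0.
\]
At $\epsilon=\eta=\eta'=0$ they define a scheme of length $9$, because
$F_1(O_0)\ne0$. Over the henselization at the origin, the solutions
specializing to this scheme form a finite complete intersection, which is
flat of degree $9$. At the generic point of $\epsilon=0$, it consists of
the nine distinct lines joining $\Omega_1$ to $\Omega_2$. So it has nine
points over $R_{01}$, reducing to these lines. The three planes $H_a$ give
all $27$ lines in this way.

Let $S$ be the set of nine lines of $X$ that reduce into $H_a$, and suppose
that $\ell\in S$ meets $d_\ell$ other members of $S$. Outside $S$, it can
meet only the six lines whose reductions share one of its two points $p,p'$.
Thus $d_\ell\ge4$. On the other hand,
\[
 0\le\Bigl|\sum_{\ell\in S}[\ell]\Bigr|^2=\sum_{\ell\in S}(4-d_\ell).
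\]
Hence $d_\ell=4$, and $\ell$ meets all six of those lines. Two members of
$S$ sharing a point $p$ then have three common neighbours, so they are
skew. This determines all incidences, and the classes $[\ell]$ have the
Gram matrix of the vectors $w_p-w_{p'}$. Finally, the decomposition group
of the vertex prime induces $\Gamma_0$.
\end{proof}

The same construction over $R_{10}$ gives sets $\Omega'_b$, vectors $w'_p$
and a subgroup $\Gamma_1\le\Gamma$. Choose $g\in\Sigma$ induced by an
extension of $\sigma$ that carries the first vertex prime to the second.
For some $\kappa\in\Z/3$,
\begin{equation}\label{eq:g}
 g\Omega_a=\Omega'_{a+\kappa},\qquad gw_p=w'_{gp},\qquad
 g\Gamma_0g^{-1}=\Gamma_1.
\end{equation}

\begin{lemma}\label{lem:disjoint}
No axis of $B_0$ meets an axis of $B_1$.
\end{lemma}

\begin{proof}
Otherwise, applying $\sigma^4$ and shifting the index $b$, we may assume
that $W_a$ meets $W'_a$ in a point $n_a$ for each $a$. By \eqref{eq:apex},
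$n_a\ne O_0,O_1$. The three points span a plane $r=0$ not containing $O_0$,
and on this plane $x_a$ and $y_a$ are proportional. After rescaling, we have
$y_a=x_a-r$, and the edge fibre is
\[
 x_0x_1x_2=s\,y_0y_1y_2
\]
with $s$ transcendental. It contains the nine lines $H_a\cap H'_b$ and the
three lines
\[
 m_a:\quad x_a=sy_a,\qquad x_{a+1}+x_{a+2}=r.
\]
It has no other line. Indeed, on a line different from the nine, the
ratios $x_a/y_a$ have product $s$, and each nonconstant ratio equals $1$
where $r=0$. They cannot all be constant. So exactly one is constant, it
equals $s$, and the line is some $m_a$.

These twelve lines have distinct limits at $s=0$, and also at $s=\infty$.
The lines of $X$ over any one of them can therefore be read off at either
vertex. At $\eta=\eta'=0$, one point $p_a\in\Omega_a$ reduces to
$W_a\cap H'_a$, and the other two reduce to $n_a$. Put $t_a=w_{p_a}$, and
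write the other two vectors as $(-t_a\pm d_a)/2$. Define $p'_a,t'_a,d'_a$
in the same way. The line over $m_a$ gives
\[
 t_{a+1}-t_{a+2}=t'_{a+1}-t'_{a+2},
\]
and the two lines over $H_a\cap H'_{a+1}$ give
\[
 \bigl\{t_{a+1}+\tfrac12(t_{a+2}\pm d_{a+2})\bigr\}
 =\bigl\{-t'_a-\tfrac12(t'_{a+2}\pm d'_{a+2})\bigr\}.
\]
Hence $d'_a=\pm d_a$ and $\sum t'_a=-\sum t_a$, so that
$t'_a=t_a-\frac23(t_0+t_1+t_2)$. In particular,
$\nu=\langle t'_{a+\kappa},t_a\rangle$ is nonzero and independent of $a$.
For $p\in\Omega'_{a+\kappa}$,
\begin{equation}\label{eq:nu}
 \langle w'_p,t_a\rangle=
 \begin{cases}\nu,&p=p'_{a+\kappa},\\-\nu/2,&\text{otherwise}.\end{cases}
\end{equation}

Let $D\le\Gamma_0$ be the decomposition group at $\eta=\eta'=0$. Over the
henselization at this point, $G|_{W_a}$ has a linear factor with root $p_a$
and a quadratic factor. In a coordinate centred at $n_a$, the constant term
of the latter is a unit multiple of $\eta F_2(n_a)+\eta'F_3(n_a)$. By
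Lemma~\ref{lem:base}(i), this is not in the square of the maximal ideal, so
the factor is irreducible. Thus $D$ fixes $p_a$ and is transitive on
$\Omega_a\setminus\{p_a\}$. Its fixed space in $\cH$ has the orthogonal
basis $t_0,t_1,t_2$. Define $D'\le\Gamma_1$ similarly.

For $\gamma\in\Gamma_1$, Theorem~\ref{thm:trace} gives
\[
 0=\frac1{|D|}\sum_{d\in D}\tr(\gamma gd)
 =\frac32\sum_a\langle w'_{\gamma gp_a},t_a\rangle.
\]
By \eqref{eq:nu}, the equality $\gamma gp_a=p'_{a+\kappa}$ holds for
exactly one $a$. Let $a$ be this index for $\gamma=1$, and let $b\ne a$.
The groups $D'$ and $gDg^{-1}$ both fix $gp_a=p'_{a+\kappa}$. On
$\Omega'_{b+\kappa}$ they induce different transpositions, so together they
are transitive there. Some $\gamma$ in the group they generate therefore
satisfies the equality for both $a$ and $b$, a contradiction.
\end{proof}

Suppose that $F_j$, $j\ne0$, has simple roots on the axes of $B_0$. Number
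the planes of $B_j$ by $b\in\Z/3$ so that $\sigma^4$ adds $1$. Specializing
$G$ to $F_j$ labels each of the nine points by a pair $(a,b)$, recording
its axis and the plane of $B_j$ that contains its limit. An extension of
$\sigma^4$ compatible with this specialization shows that
\begin{equation}\label{eq:normalize}
 (a,b)\mapsto(a+1,b+1)\quad\text{normalizes }\Gamma_0.
\end{equation}
By Lemma~\ref{lem:disjoint}, this applies to $j=1$. The analogous statement
holds for $\Gamma_1$ and $F_0$.

\begin{lemma}\label{lem:cyclic}
The group $\Gamma_0$ has order $3$ and is transitive on each $\Omega_a$.
\end{lemma}

\begin{proof}
Let $w_{ab}$ belong to the point over $W_a\cap H'_b$, and let $w'_{ab}$
belong to the point over $H_a\cap W'_b$. The edge fibre
$x_0x_1x_2=s\,y_0y_1y_2$ is smooth, by the first paragraph of the proof of
Lemma~\ref{lem:vertex} with $G=F_1$. The lines $\ell_{ab}$ of $X$ over
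$H_a\cap H'_b$ form a grid, and
\begin{equation}\label{eq:grid}
 [\ell_{ab}]=w_{a+1,b}-w_{a+2,b}=w'_{a,b+1}-w'_{a,b+2}.
\end{equation}
Let $P$ be the root plane orthogonal to this grid.

We first find a rotation of $P$ in $\Gamma$, using the classical
description of the lines on a surface in this Cayley--Salmon form. Since
$\dim(V_0\cap V_1)=2$, there is a pencil of relations
\[
 \sum_a\alpha_a(\tau)x_a=\sum_b\beta_b(\tau)y_b,\qquad\tau\in\PP^1,
\]
with $\alpha_a,\beta_b$ linear in $\tau$. A common zero of $\alpha_a$ and
$\beta_b$ would make $W_a$ and $W'_b$ meet. Hence
$\prod\beta_b/\prod\alpha_a$ has degree $3$, and it takes the value $s$ at
three points $\tau$ conjugate over $\Fb(s)$. For each of them, the three
dependent equations $\alpha_a(\tau)x_a=\beta_a(\tau)y_a$ define a line on
the edge fibre. These lines are distinct, since each $\beta_a/\alpha_a$ is
injective. The Galois group of the lines of the edge fibre thus has order
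divisible by $3$, and it fixes every line of the grid. So $\Gamma$ contains
a rotation $c$ of $P$.

For $i,j\in\Z/3$, put
\[
 e_{ij}=\sum_{a,b}\omega^{ia+jb}w_{ab}\quad(j\ne0),\qquad
 e'_{ij}=\sum_{a,b}\omega^{ia+jb}w'_{ab}\quad(i\ne0).
\]
Each family is an orthogonal basis of $\cH\otimes\mathbb C$. By
\eqref{eq:grid}, $e_{ij}$ and $e'_{ij}$ are proportional when $ij\ne0$.
Also $P$ consists of the vectors $\sum f(b)w_{ab}$, and equally of the
vectors $\sum f(a)w'_{ab}$. Replacing $c$ by its inverse if necessary, we
may take $v=e_{01}$ as its $\omega$-eigenvector. Then $v$ is proportional
to $e'_{i0}$ for some $i\ne0$. Put $M=M(c)$.

Write $\gamma\in\Gamma_0$ as $(a,b)\mapsto(a,\gamma_a(b))$, and suppose
that some $\gamma_a$ is a transposition. In alternative (a) of
Corollary~\ref{cor:dichotomy}, $\gamma P=P$ forces the three $\gamma_a$ to
be equal. Then $\gamma$ transposes two columns of the grid and interchanges
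$P'$ and $P''$, a contradiction.

In alternative (b), we have $\langle\gamma v,\bar v\rangle=0$. This product
is three times a sum of cube roots of unity, with one term for each
transposition among the $\gamma_a$. So all three are transpositions. Hence
$\det\gamma=-1$ and $\gamma P\perp P$. The real points of
$M\oplus\overline M$ form a space $U$ of even dimension, which is stable
under $\Gamma$ and $\Sigma$ and contains $P\oplus\gamma P$. Every element
of $\Gamma$ has determinant $1$ on $U$. Thus $U\ne\cH$, so
$U=P\oplus\gamma P$, and $\gamma$ has determinant $-1$ on the root plane
$U^\perp$. This plane is the fixed space of
$\langle c,\gamma c\gamma^{-1}\rangle$. Averaging Theorem~\ref{thm:trace}
over that group shows that every $h\in\Sigma$ has trace zero on $U^\perp$.
But one of $h,h\gamma$ has determinant $1$ on $U^\perp$ and preserves its
six roots. It turns the plane through a multiple of $\pi/3$, so its trace
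is not zero. This is again a contradiction.

Every element of $\Gamma_0$ is therefore a map $(a,b)\mapsto(a,b+f(a))$.
By \eqref{eq:normalize}, the group of these functions $f$ is stable under
translation of $a$. Suppose that it contains a nonconstant function. Taking
differences, we find that it contains all affine functions. Then
$|\Gamma_0|\ge9$, and $M$ contains $e_{01},e_{11},e_{21}$. By \eqref{eq:g},
the same reasoning applies to $\Gamma_1$, so $M$ contains $e'_{i2}$ and
hence $e_{i2}$. Now $\dim M\ge4$, contrary to $hM\perp M$.

So all the functions $f$ are constant. Finally, the roots of $G$ on $W_a$
other than base points are conjugate, because $G$ is linear in $\eta,\eta'$.
There are at least two of them by Lemma~\ref{lem:base}, so $\Gamma_0\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $\dim V_0=3$]
\emph{A symmetry of order three.}
By Lemma~\ref{lem:cyclic}, $W_a$ contains no base point. By $(*)$, the
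restrictions of $F_1,F_2,F_3$ to $W_a$ span only a pencil, and this pencil
defines a cyclic cover of degree $3$. Hence
\[
 G|_{W_a}=\alpha_au_a^3+\beta_av_a^3,
\]
where $u_a,v_a$ are coordinates on $W_a$ over $\Fb$, and $\alpha_a,\beta_a$
are independent linear combinations of $1,\eta,\eta'$. Since
$|\Gamma_0|=3$, the cube roots of the three ratios $\alpha_a/\beta_a$
generate the same extension. Comparing branch loci, we may assume that
$\alpha_a$ and $\beta_a$ do not depend on $a$.

Let $o$ be a vector representing $O_0$. Evaluating $G(o)$ shows that
$u_a(o)^3$ and $v_a(o)^3$ do not depend on $a$. After multiplying the
coordinates by cube roots of unity, neither do $u_a(o)$ and $v_a(o)$.
Choose vectors $f_a$ on the three axes, independent of $o$, with the same
coordinates $(u_a,v_a)$. Rescale the $x_a$ so that a general vector is
$zo+\sum x_af_a$. The binary form $G(zo+xf_a)$ is now independent of $a$.

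Fix $j\ne0$. On each axis $F_j$ belongs to the pencil and has no triple
root, so its roots are simple. Up to a constant,
\[
 F_j=\prod_{b\in\Z/3}\Bigl(z+\sum_ac_{ab}x_a\Bigr).
\]
In the labelling given by $F_j$, \eqref{eq:normalize} shows that $\Gamma_0$
is generated by $(a,b)\mapsto(a,b+1)$. Our identifications of the axes
commute with $\Gamma_0$, so they act on the labels $b$ by translations.
Thus $c_{ab}=c_{0,b+k_a}$ for some $k_a\in\Z/3$. If $k_a=k_{a'}$ with
$a\ne a'$, then $f_a-f_{a'}$ represents $O_j$ and lies on a plane of $B_0$,
contrary to \eqref{eq:apex}. So the $k_a$ are distinct. The cyclic
permutation $\delta$ of $x_0,x_1,x_2$ therefore preserves each of the four
forms $F_j$ and permutes its three factors cyclically.

\emph{Descent to $\F_q$.}
The fixed space $Y=\{x_0=x_1=x_2\}$ of $\delta$ contains the four distinct
points $O_j$. Hence $Y$ is defined over $\F_q$, and its annihilator is
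$V_0\cap V_1$. By \eqref{eq:apex}, we can normalize the three factors of
$F_j$ to have the same nonzero restriction $\lambda_j$ to $Y$. The four
forms $\lambda_j$ are pairwise independent.

Both $\delta$ and $\delta'=\sigma\delta\sigma^{-1}$ fix $Y$ pointwise and
permute these normalized factors cyclically. So $\delta'=\delta^{\pm1}$ on
$V_0$ and on $V_1$. The signs agree, since $\delta$ has order $3$ on
$V_0\cap V_1$. If $\delta'=\delta$, then $\delta$ is a nonidentity map
$A\to A$ preserving the norm, which is impossible. Thus
$\delta'=\delta^{-1}$. Since $\sigma$ also inverts $\zeta$, all eigenspaces
of $\delta$ are defined over $\F_q$.

Take corresponding coordinates $(u,s,t)\in\F_q^2\times\F_q\times\F_q$ on
$A$. Then
\[
 F_j=\prod_b\bigl(\lambda_j(u)+\zeta^b\mu_js+\zeta^{-b}\mu'_jt\bigr)
 =\lambda_j(u)^3+(\mu_js)^3+(\mu'_jt)^3-3\mu_j\mu'_j\lambda_j(u)st,
\]
where $\mu_j\mu'_j\ne0$ because $\dim V_j=3$. For $\xi\in K$, we obtain
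\begin{equation}\label{eq:normal-form}
 \Tr_{K/\F_q}\bigl(\xi\Nrm(u,s,t)\bigr)
 =C_\xi(u)+a_\xi s^3+b_\xi t^3+l_\xi(u)st.
\end{equation}
The four cubes $\lambda_j^3$ are independent, so $\xi\mapsto C_\xi$ is a
linear bijection from $K$ to the binary cubic forms over $\F_q$. The linear
maps $\xi\mapsto a_\xi$ and $\xi\mapsto l_\xi$ have ranks $1$ and $2$.

\emph{A surface with too many points.}
Consider nonzero $\xi$ with $a_\xi=0$, up to scalars in $\F_q^\times$. Any
two points of $\PP^1(\F_q)$ are roots of $C_\xi$ for some such $\xi$. So at
least $q(q+1)/6$ of these forms have two distinct rational roots. The
cubics with a multiple root at a given point form a two-dimensional space,
and any two of these spaces span all cubics. Hence at most $2q+1$ of our
forms have a rational multiple root. At most $q+1$ have $l_\xi=0$. We can
therefore choose $\xi$ such that $a_\xi=0$, $l_\xi\ne0$, and $C_\xi$ has
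three distinct rational roots.

For this $\xi$, the form \eqref{eq:normal-form} has $(q^2-q)(q-1)$ zeros
with $l_\xi(u)t\ne0$, and $q(3q-2)$ zeros with $t=0$. These add up to
$q^3+q^2-q$. Since the norm is bijective on $A$, the form has exactly $q^3$
zeros. This contradiction completes the proof.
\end{proof}

\section{Existence in composite alphabet dimension}\label{sec:existence}

Although the criterion fails in general, it holds for every $k$ in a
further range, where $m$ may be small compared with $q$.

\begin{theorem}\label{thm:isogeny}
Let $k,m\ge2$, and let $s$ be the largest divisor of $m$ whose prime
factors all divide $q^k-1$. Suppose that $q\ge s^2/4$ and that every prime
factor of $s$ is congruent to $1$ modulo $2k$. Then a cyclic $\F_q$-linear
perfect code of length $N_{q,k,m}$ over $\F_q^k$ exists if and only if
$\gcd(m,q-1)=1$. In that case, $h_q(N_{q,k,m})=k(m-1)$.
\end{theorem}

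Isogenies are a known source of permutation rational
functions~\cite{GMS,BT} and of irreducible fibres~\cite{CL,BBO}. The next
lemma arranges both properties for one map.

\begin{lemma}\label{lem:isogeny}
Under the hypotheses of Theorem~\ref{thm:isogeny}, suppose that $s>1$.
There is a rational function $\phi$ over $\F_q$, of degree $s$ and with
$\phi(\infty)=\infty$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\phi$ permutes $\PP^1(\F_{q^j})$ for $1\le j<k$;
\item $\phi(\theta)\in K$ for some $\theta$ of degree $s$ over
$K=\F_{q^k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $\lambda$ with $\lambda^k\equiv-1\pmod s$ that has order
$2k$ modulo each prime factor of $s$. Choose $\mu$ with
$\lambda\mu\equiv q\pmod s$. The interval $[-s,s]$ contains two consecutive
members of the class of $\lambda+\mu$ modulo $s$. At least one of them, say
$t$, is prime to $q$, and $|t|\le2\sqrt q$. By
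Waterhouse~\cite[Theorems~4.1 and~4.2]{Waterhouse}, every such $t$ is the
trace of the Frobenius $\pi$ of an elliptic curve $\cE/\F_q$ with
endomorphism ring $\Z[\pi]$.

On $\cE[s]$ we have $(\pi-\lambda)(\pi-\mu)=0$. For a prime $\ell\mid s$,
the map $\pi-\mu$ does not kill $\cE[\ell]$, since it is not divisible by
$\ell$ in $\Z[\pi]$. So $(\pi-\mu)\cE[s]$ contains a point $d$ of order
$s$, and $\pi d=\lambda d$. Put $D=\langle d\rangle$. The isogeny
$\cE\to\cE/D$ is defined over $\F_q$. Let $\phi$ be the map of degree $s$
that it induces on $x$-coordinates.

(i) A point of $\PP^1(\F_{q^j})$ is the $x$-coordinate of a point of
$\cE/D$ killed by $\pi^j-\varepsilon$ for some $\varepsilon=\pm1$. Since
$\lambda^j-\varepsilon$ is a unit modulo $s$, the map $\pi^j-\varepsilon$
is bijective on $D$. The point therefore has a preimage in $\cE$ killed by
$\pi^j-\varepsilon$. Thus $\phi$ is surjective on $\PP^1(\F_{q^j})$.

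(ii) Choose $R\in\cE(\Fb)$ with $(\pi^k+1)R=d$, and put $\theta=x(R)$.
Since $-\pi^k$ fixes $d$, we have $(-\pi^k)^jR=R-jd$. Moreover
$2R\notin D$, because $\pi^k+1$ kills $D$ and $2d\ne0$. The conjugates of
$\theta$ over $K$ are therefore the $s$ distinct values $x(R-jd)$, and they
have the same finite image under $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isogeny}]
Necessity is due to Li and Yuan~\cite{LY}. For sufficiency, write $m=su$,
so that $\gcd(u,q^k-1)=1$, and put $E_0=\F_{q^{ks}}$. On $E_0$ we have
$\Nrm_{E/K}=\Nrm_{E_0/K}^u$. As in~\cite{LY}, it is therefore enough to
find a norm section for $E_0/K$. If $s=1$, take $K$.

Let $s>1$, take $\phi$ and $\theta$ from Lemma~\ref{lem:isogeny}, and put
$c=\phi(\theta)$. The fibre over $c$ consists of the conjugates of
$\theta$, so it has no $K$-rational point. By (i), $c$ lies in no proper
subfield of $K$ containing $\F_q$. Hence $\theta$ has degree $ks$ over
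$\F_q$, and
\[
 A=\{f(\theta):f\in\F_q[T],\ \deg f<k\}
\]
has dimension $k$. Write $\phi=\phi_1/\phi_2$ with $\phi_1$ monic of degree
$s>\deg\phi_2$. The minimal polynomial of $\theta$ over $K$ is
$\phi_1-c\phi_2$. Since $s$ is odd, a nonzero $f=b\prod_i(T-\alpha_i)$ of
degree less than $k$ satisfies
\[
 \Nrm_{E_0/K}(f(\theta))=f^*(c),\qquad
 f^*(T)=b^s\prod_i\bigl(\phi_2(\alpha_i)T-\phi_1(\alpha_i)\bigr)\in\F_q[T].
\]
The value $f^*(c)$ determines $f^*$, since $\deg f^*<k$. By (i), $\phi$
permutes the finite points of each degree less than $k$ over $\F_q$. So the
roots $\phi(\alpha_i)$ of $f^*$ determine the $\alpha_i$, with their
multiplicities. The leading coefficient then determines $b^s$, and hence
$b$, because $\gcd(s,q-1)=1$. Thus $A$ is a norm section.
\end{proof}

\begin{example}
Take $k=4$, $m=17$ and $q=101$. Then $17\mid q+1$, and none of the
sufficient conditions of~\cite{LY} applies. Theorem~\ref{thm:isogeny} gives
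a cyclic perfect code and $h_{101}(N_{101,4,17})=64$. So the relation
$m\mid q+1$, which holds in our counterexamples, is not by itself an
obstruction when $k=4$.
\end{example}

\section{Conclusion}\label{sec:conclusion}

The condition $\gcd(m,q-1)=1$ does not characterize the parameters of
cyclic $\F_q$-linear perfect codes. At $(k,m)=(4,3)$ and for $q\ge2^{31}$,
the correct condition is $3\mid q$. On the other hand, isogenies establish
the original criterion in a new range for every composite $k$.

We have not classified all admissible triples $(q,k,m)$. The bound
$2^{31}$ comes from a general point-counting estimate, and smaller
$q\equiv2\pmod3$ remain undecided at $(k,m)=(4,3)$. For $m=3$ and
$q\equiv2\pmod3$, codes exist whenever $4\nmid k$,
by~\cite[Corollary~3.7]{LY}. Two questions arise.

\paragraph{Question 1.}
Let $k>4$ be a multiple of $4$. Is it true that, for all sufficiently large
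$q\equiv2\pmod3$, there is no cyclic $\F_q$-linear perfect code of length
$N_{q,k,3}$ over $\F_q^k$?

\paragraph{Question 2.}
Theorem~\ref{thm:main} excludes only those cyclic coverings whose
associated code is perfect. Is $h_q(q^8+q^4+1)\le7$ for all sufficiently
large $q\equiv2\pmod3$?

\end{document}
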